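\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\li}{\multimap}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ext}[1]{\|#1\|}
\newcommand{\miss}{\mathsf{miss}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\mods}{\models^{s}}
\newcommand{\vn}{\varnothing}
\newcommand{\IFF}{\;\Longleftrightarrow\;}

\title{Completing BID\\[1ex]
\large A Proof Theory for Dependence, and Its Exact Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abramsky and V\"a\"an\"anen extended dependence logic by the connectives of Bunched Implications, and asked for an effective proof theory for the resulting logic BID. We give one. A calculus in the language of BID itself is strongly complete for the Hodges construction applied to the definable sets of arbitrary structures. With this semantics BID has compactness, the L\"owenheim--Skolem property and interpolation. We then determine how much of the intended, second-order semantics the calculus captures. If fragments are specified by the operators allowed on each side of an entailment, it is complete for the intended semantics on every fragment that has any complete calculus at all. There are exactly two maximal such fragments, and one of them allows both implications without restriction. Finally, we show that a wider class of models is needed even for propositional reasoning: the schematic laws of team semantics are as complex as the validities of full second-order logic.
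\end{abstract}

\section{Introduction}

This paper is about proof in the logic BID of Abramsky and V\"a\"an\"anen \cite{AV}. They showed that Hodges' team semantics \cite{Hod} comes from a general construction, the passage to downwards closed sets, which brings with it the connectives of the logic BI \cite{OHP}. With these connectives, functional dependence is definable from constancy. Their analysis raises four questions.

\begin{itemize}
\item Is there a calculus for BID which is complete for a wider class of models given by the same construction?
\item Can effective proof be combined with the model theory that BID loses in its intended semantics?
\item How much of the \emph{intended} semantics can a calculus capture?
\item How close does BI come to the propositional logic of teams?
\end{itemize}

\noindent The first two are asked explicitly in \cite[Section 7]{AV}. The third decides whether an answer to the first is of any use. Our answers are as follows.

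\begin{itemize}
\item We give a calculus for the whole of BID, including linear implication, and prove it strongly complete for general models (Theorem~\ref{comp}). It is built on two facts about teams: they are \emph{completely join-prime}, and they are \emph{join-dense}. The first becomes a pair of axioms, written with the constancy predicate. The second becomes a rule.
\item Over general models BID has compactness, the L\"owenheim--Skolem property and interpolation (Theorem~\ref{nice}).
\item The same calculus is strongly complete for the intended semantics on a large class of entailments (Theorem~\ref{std}). Among fragments specified by the operators allowed on each side of an entailment, it is complete on \emph{every fragment whose valid entailments are recursively enumerable} (Theorem~\ref{dich}).
\item The propositional laws of the intended semantics are recursively equivalent to the validities of second-order logic (Theorem~\ref{laws}). So no recursive extension of BI captures them.
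\end{itemize}

\noindent The calculus has one rule that introduces a fresh relation symbol. We do not show that this rule can be eliminated, and we do not prove cut elimination.

Section~2 sets up general models and reviews earlier work. Section~3 presents the calculus, and Section~4 proves its completeness. Section~5 turns to the intended semantics, and Section~6 to the propositional laws. The last section lists some open questions.

\section{Teams and General Models}

\subsection{The language}

Fix a vocabulary $\tau$ with equality. Formulas are built from atomic formulas, constancy atoms $C(v)$ and a constant $\bot$ by $\wedge,\vee,\to,\otimes,\li,\forall,\exists$. As in \cite{AV}, the disjunction of dependence logic is $\otimes$, while $\vee$ is intuitionistic disjunction. We abbreviate
\[
\neg\phi := \phi\to\bot,\qquad \top:=\neg\bot,\qquad
D(W,v):=\Big(\bigwedge_{w\in W}C(w)\Big)\to C(v).
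\]
For lists of variables, $C(\vec y)$ and $\vec x=\vec y$ are the evident conjunctions. An empty conjunction is $\top$.

A formula is \emph{flat} if it contains none of $C$, $\vee$, $\li$. The letters $\alpha,\beta$ always denote flat formulas. We also read flat formulas as ordinary first-order formulas, with $\otimes$ as disjunction. Then $\ext{\alpha}_X$, or just $\ext\alpha$, is the set of assignments on $X$ that satisfy $\alpha$.

\subsection{The Hodges construction over definable sets}

A \emph{general model} is a structure $\MM$, with nonempty universe $A$, for any vocabulary containing $\tau$. A team on a finite set $X$ of variables is a subset of $A^X$. It is \emph{admissible} if it is first-order definable in $\MM$ with parameters. In particular, finite teams are admissible. We put
\[
T[v\mapsto A]=\{t[v\mapsto a]\mid t\in T,\ a\in A\},\qquad
T[v\mapsto a]=\{t[v\mapsto a]\mid t\in T\}.
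\]
Let $X$ contain the free variables of the formula in question. In the following clauses \emph{all teams are admissible}. An atomic formula holds of $T$ if it holds of every $t\in T$, and
\[
\begin{array}{lcl}
T\models\bot &\equiv& T=\vn\\
T\models C(v) &\equiv& s(v)=t(v)\text{ for all }s,t\in T\\
T\models\phi\wedge\psi &\equiv& T\models\phi\text{ and }T\models\psi\\
T\models\phi\vee\psi &\equiv& T\models\phi\text{ or }T\models\psi\\
T\models\phi\to\psi &\equiv& U\models\phi\text{ implies }U\models\psi,\text{ for all }U\subseteq T\\
T\models\phi\otimes\psi &\equiv& T=U\cup V\text{ for some }U\models\phi,\ V\models\psi\\
T\models\phi\li\psi &\equiv& U\models\phi\text{ implies }T\cup U\models\psi,\text{ for all }U\text{ on }X\\
T\models\forall v.\,\phi &\equiv& T[v\mapsto A]\models\phi\\
T\models\exists v.\,\phi &\equiv& T[v\mapsto A]\subseteq U[v\mapsto A]\text{ for some }U\models\phi\text{ on }X\cup\{v\}.
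\end{array}
\]
This is the construction of \cite[Sections 3.5 and 4]{AV}, applied to the definable sets of $\MM$. If every relation on $A$ is named in $\MM$, all teams are admissible and we recover the \emph{intended semantics}. We write $\mods$ for that case.\footnote{The clause for $\exists$ is the adjoint form. In the intended semantics it agrees with the usual functional clause, by downward closure and the axiom of choice \cite[Section 4.2]{AV}.}

\begin{proposition}\label{basic}
The following hold for admissible teams in every general model.
\begin{enumerate}
\item If $T\models\phi$ and $U\subseteq T$, then $U\models\phi$.
\item If $Y\subseteq X$ contains the free variables of $\phi$, then $T\models\phi$ iff $T{\restriction}Y\models\phi$.
\item $T\models\alpha$ iff $T\subseteq\ext\alpha$. Hence $T\models\alpha\to\phi$ iff $T\cap\ext\alpha\models\phi$.
\item $T\models D(W,v)$ iff any two members of $T$ that agree on $W$ agree on $v$.
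\end{enumerate}
\end{proposition}

\begin{proof}
Parts 1 and 3 are immediate inductions.

For part 2, let $p:A^X\to A^Y$ be the projection. Images and preimages under $p$ preserve admissibility and unions. Every admissible $V$ on $Y$ equals $p(p^{-1}V)$, and if $V\subseteq pT$ then $V=p(T\cap p^{-1}V)$. This gives the induction steps for $\to,\otimes,\li$. For the quantifiers, projection commutes with $[v\mapsto A]$, and a witness for $\exists$ is transferred by taking its image or preimage.

Part 4 holds because two-element teams are admissible.
\end{proof}

We refer to parts 1 and 2 as \emph{downward closure} and \emph{locality}.

\subsection{Three definable operators}

Let $\vec z$ list the free variables of $\phi$, and define
\[
\Box\phi:=\top\li\forall\vec z.\,\phi,\qquad [\alpha]\phi:=\Box(\alpha\to\phi).
\]
Next let $\vec x$ be a list of distinct variables containing those free in $\alpha$, and let $\vec y$ be a fresh list of the same length. Define
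\[
\miss_\alpha:=\Box\exists\vec x.\,\alpha\ \wedge\ \exists\vec y.\,\big(C(\vec y)\wedge\alpha[\vec y/\vec x]\wedge\neg(\vec x=\vec y)\big).
\]
The dependence on $\vec x$ is suppressed in the notation.

\begin{proposition}\label{ops}
If all admissible teams satisfy $\phi$, they all satisfy $\Box\phi$. Otherwise none does, not even the empty team. In particular $[\alpha]\phi$ holds iff $\ext\alpha\models\phi$. Moreover
\[
T\models\miss_\alpha\IFF\ext\alpha_{\vec x}\not\subseteq T{\restriction}\vec x .
\]
\end{proposition}

\begin{proof}
By downward closure, $T\models\top\li\chi$ iff the full team satisfies $\chi$. This gives the claims about $\Box$.

The first conjunct of $\miss_\alpha$ says that $\ext\alpha\neq\vn$, which settles the case $T=\vn$. For nonempty $T$, the second conjunct says that some tuple $\vec a\in\ext\alpha$ is not a value of $\vec x$ in $T$. Here we use that $T[\vec y\mapsto\vec a]$ is admissible.
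\end{proof}

Thus $\miss_\alpha$ defines the largest downwards closed set of teams on $\vec x$ that omits $\ext\alpha$. The two form a splitting pair, in the sense of lattice theory.

\subsection{Earlier work}

In the intended semantics, BID is as strong as second-order logic \cite{Yang}. Much weaker logics with intuitionistic implication are now known to be non-axiomatizable \cite{CK,EK}.

Complete calculi exist for several fragments. These include the first-order consequences of dependence logic \cite{KV13}, the classical-antecedent and coherent fragments of inquisitive logic \cite{Gri,CG}, and logics for elementary team properties \cite{KY}. There are also complete calculi for the propositional logics of two-valued atoms \cite{YV,BGMY}.

The closest predecessor of Theorem~\ref{comp} is due to Galliani \cite{Gal}. Following Henkin \cite{Hen}, he introduced general models for independence logic, and proved completeness for a calculus in which first-order formulas describe teams. That logic has neither implication. We use the same idea of naming teams by first-order formulas, but keep the names inside the language of BID.

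\section{The Calculus}

\subsection{Axioms and rules}

A \emph{sequent} has the form $\phi\vdash\psi$. Derivations may use infinitely many additional relation symbols of each arity, including zero. A sequent is \emph{generally valid} if, in every general model, each admissible team satisfying $\phi$ satisfies $\psi$.

\paragraph{The core.}
We take $\phi\vdash\phi$, transitivity of $\vdash$, and axioms making $\otimes$ associative and commutative with unit $\bot$. We add the following rules, each usable in both directions. In the last line, $v$ is not free in $\theta$.
\[
\begin{array}{ll}
\theta\vdash\phi\wedge\psi\IFF\theta\vdash\phi\text{ and }\theta\vdash\psi\quad&
\phi\vee\psi\vdash\theta\IFF\phi\vdash\theta\text{ and }\psi\vdash\theta\\
\theta\vdash\phi\to\psi\IFF\theta\wedge\phi\vdash\psi&
\theta\vdash\phi\li\psi\IFF\theta\otimes\phi\vdash\psi\\
\theta\vdash\forall v.\,\phi\IFF\theta\vdash\phi&
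\exists v.\,\phi\vdash\theta\IFF\phi\vdash\theta .
\end{array}
\]
These are the adjunctions of \cite{AV}. As usual, they imply that $\wedge$ and $\otimes$ are monotone and distribute over $\vee$.

\paragraph{Flat formulas.}
Fix a Hilbert system for classical first-order logic with equality, whose rules are modus ponens and generalization.
\[
\textbf{(Cl)}\qquad\top\vdash\alpha\qquad\text{for each axiom $\alpha$ of this system.}
\]
Both rules are available in the core. So $\top\vdash\alpha$ is derivable for every classically valid $\alpha$.

\paragraph{Constancy.}
Let $\vec x$ list $v$ and the free variables of $\alpha$, and let $w$ be fresh.
\[
\textbf{(C1)}\quad[\alpha]C(v)\dashv\vdash\Box\exists w.\,\forall\vec x.\,(\alpha\to v=w)
\qquad\qquad
\textbf{(C2)}\quad\top\vdash\neg\neg C(v)
\]

\paragraph{Primeness.}
Let the list $\vec x$ used in $\miss_\alpha$ also contain the free variables of $\phi$. The formula $\psi$ is arbitrary.
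\[
\textbf{(P1)}\quad[\alpha]\miss_\alpha\vdash\psi
\qquad\qquad
\textbf{(P2)}\quad\top\vdash[\alpha]\phi\ \vee\ \Box(\phi\to\miss_\alpha)
\]

\paragraph{Density.}
Let $\vec x$ be a list of distinct variables containing those free in $\phi$ and $\psi$. Let $R$ be a relation symbol not occurring in $\theta,\phi,\psi$.
\[
\textbf{(Den)}\qquad
\frac{\theta\wedge[R\vec x]\phi\ \vdash\ [R\vec x]\psi}{\theta\wedge\phi\ \vdash\ \psi}
\]
This turns the context used in the full abstraction proof of \cite[Section 5]{AV} into a rule. Rules with a fresh symbol of this kind go back to Gabbay \cite{Gab}.

\begin{proposition}\label{sound}
Every derivable sequent is generally valid.
\end{proposition}

\begin{proof}
The core, (Cl) and (C1) follow from Propositions~\ref{basic} and~\ref{ops}. Axiom (C2) holds because singleton teams are admissible and satisfy $C(v)$.

By Proposition~\ref{ops}, no team satisfies $[\alpha]\miss_\alpha$, which gives (P1). For (P2), suppose $\ext\alpha\not\models\phi$ and $T\models\phi$. By locality and downward closure, $T{\restriction}\vec x$ cannot contain $\ext\alpha$. So $T\models\miss_\alpha$.

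For (Den), let $T\models\theta\wedge\phi$, where by locality we may assume that $T$ is defined on $\vec x$. Interpret $R$ as $T{\restriction}\vec x$, keeping any old interpretation under another name. The admissible teams do not change. Now $T\models\theta\wedge[R\vec x]\phi$, so $[R\vec x]\psi$ holds, and hence $T\models\psi$.
\end{proof}

One familiar principle is deliberately absent. Instantiation, $\forall y.\,\phi\vdash\phi[x/y]$, is \emph{unsound} in the presence of $\li$, even in the intended semantics. For example, in a structure with two elements every team satisfies $\neg(\top\li x=y)$, but no nonempty team satisfies $\neg(\top\li x=x)$. So predicate BI cannot be taken over unchanged as the ambient system.

\subsection{Reasoning under boxed hypotheses}

Call a finite conjunction of sentences of the form $\Box\phi$ a \emph{box}.

\begin{proposition}\label{box}
Let $\sigma$ be a box.
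\begin{enumerate}
\item $\sigma\otimes\top\vdash\sigma$. Also, $\sigma\vdash\phi$ is derivable iff $\sigma\vdash\Box\phi$ is.
\item For each $\Box\phi$ there is a sentence ${\sim}\Box\phi$, again of the form $\Box\phi'$, such that $\top\vdash\Box\phi\vee{\sim}\Box\phi$, and $\Box\phi\wedge{\sim}\Box\phi\vdash\psi$ for all $\psi$.
\item $\sigma\wedge(\phi\otimes\psi)\dashv\vdash(\sigma\wedge\phi)\otimes\psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. We have $\Box\phi\otimes\top\otimes\top\vdash\Box\phi\otimes\top\vdash\forall\vec z.\,\phi$. So $\Box\phi\otimes\top\vdash\Box\phi$, and this passes to conjunctions. If $\sigma\vdash\phi$, then $\sigma\otimes\top\vdash\sigma\vdash\forall\vec z.\,\phi$, so $\sigma\vdash\Box\phi$. For the converse, $\Box\phi\vdash\Box\phi\otimes\bot\vdash\Box\phi\otimes\top\vdash\phi$.

2. Put ${\sim}\Box\phi:=\Box(\phi\to\miss_\top)$, taking $\vec x$ to be the free variables of $\phi$. By part 1, $[\top]\phi\vdash\Box\phi$, so the first claim follows from (P2). Again by part 1, $\Box\phi\wedge{\sim}\Box\phi\vdash[\top]\miss_\top$, so the second follows from (P1).

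3. It suffices to treat $\sigma=\Box\chi$. Right to left follows from part 1. For the converse, $\phi\vdash(\sigma\wedge\phi)\vee{\sim}\sigma$ by part 2. By distributivity and part 1,
\[
\phi\otimes\psi\vdash\big((\sigma\wedge\phi)\otimes\psi\big)\vee{\sim}\sigma .
\]
Conjoining $\sigma$ removes the second disjunct.
\end{proof}

Let $\Delta$ be a set of sentences of the form $\Box\chi$. Write $\phi\leqslant_\Delta\psi$ if $\sigma\wedge\phi\vdash\psi$ is derivable for some finite conjunction $\sigma$ of members of $\Delta$.

This relation obeys all the rules of the core. For $\li$ this is Proposition~\ref{box}(3). For the quantifiers, note that $\sigma$ is a sentence, and that it can be moved to the right by $\to$. By Proposition~\ref{box}(1),
\[
\phi\leqslant_\Delta\psi\IFF\top\leqslant_\Delta\Box(\phi\to\psi).
\]
Let $\mathbf 0$ be $[\top]\miss_\top$, formed with the empty list. By (P1) it implies every formula. We call $\Delta$ \emph{consistent} if $\top\not\leqslant_\Delta\mathbf 0$.

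\section{Completeness}

From now on, a set of formulas is always assumed to have finitely many free variables in total. We write $\Gamma\vdash\phi$ if $\gamma\vdash\phi$ is derivable for some finite conjunction $\gamma$ of members of $\Gamma$.

\begin{theorem}\label{comp}
If $\Gamma\nvdash\phi$, there is a general model of size at most $|\tau|+\aleph_0$ with an admissible team that satisfies $\Gamma$ but not $\phi$. Hence $\Gamma$ entails $\phi$ in all general models iff $\Gamma\vdash\phi$.
\end{theorem}

The second statement follows from the first and Proposition~\ref{sound}. We prove the first in three steps.

\subsection{A saturated set of hypotheses}

Let $\vec x_0$ list the free variables of $\Gamma$ and $\phi$, and let $R_0$ be fresh. Start with
\[
\{[R_0\vec x_0]\gamma\mid\gamma\in\Gamma\}\cup\{{\sim}[R_0\vec x_0]\phi\}.
\]
Suppose this set were inconsistent. By Proposition~\ref{box} we could derive $[R_0\vec x_0]\gamma\vdash[R_0\vec x_0]\phi$ for a finite conjunction $\gamma$ from $\Gamma$. Then (Den) would give $\Gamma\vdash\phi$.

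Now run through the pairs $(\chi,\psi)$ of formulas in some well-order. Let $\Delta$ be the current set. If $\chi\not\leqslant_\Delta\psi$, add $[R\vec x]\chi$ and ${\sim}[R\vec x]\psi$, where $R$ is new and $\vec x$ lists the free variables of the pair. This preserves consistency. Otherwise $\sigma\wedge[R\vec x]\chi\vdash[R\vec x]\psi$ for a box $\sigma$ from $\Delta$, and (Den) gives $\chi\leqslant_\Delta\psi$.

Repeat this $\omega$ times, so that all formulas containing the new symbols are treated. Then extend the result to a maximal consistent set $\Delta$ in the final language. By Proposition~\ref{box}(2), it contains one of $\Box\chi$, ${\sim}\Box\chi$ for each $\chi$. We write $\leqslant$ for $\leqslant_\Delta$.

Let $X$ be a finite set containing the free variables of $\alpha,\chi,\psi$, and form $\miss_\alpha$ with a list of $X$. Then:
\begin{itemize}
\item[\textbf{(D)}] If $\chi\not\leqslant\psi$, there is a flat $\beta$, with free variables in $X$, such that $\beta\leqslant\chi$ and $\beta\not\leqslant\psi$.
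\item[\textbf{(P)}] $\alpha\not\leqslant\miss_\alpha$. If $\alpha\not\leqslant\chi$, then $\chi\leqslant\miss_\alpha$.
\end{itemize}
Property (D) holds by construction. Property (P) follows from (P1), (P2) and maximality.

\subsection{The model}

Let $\Theta$ be the set of flat sentences $\alpha$ with $\top\leqslant\alpha$. By (Cl), it is closed under classical consequence.

For the empty list, $\miss_\top$ is provably equivalent to $\bot$. So (P) says that $\bot\notin\Theta$, and that $\alpha\leqslant\bot$ for each flat sentence $\alpha\notin\Theta$. Thus $\Theta$ is a complete consistent first-order theory. In any model of $\Theta$ we therefore have
\begin{equation}\label{flat}
\alpha\leqslant\beta\IFF\ext\alpha\subseteq\ext\beta,
\qquad\quad
\alpha\leqslant C(v)\IFF v\text{ is constant on }\ext\alpha,
\end{equation}
where the second equivalence uses (C1).

Suppose that $\alpha(v)$ defines a nonempty set. Then $\alpha\wedge C(v)\not\leqslant\bot$. For otherwise $\alpha\leqslant\neg C(v)$, and (C2) gives $\alpha\leqslant\bot$. By (D) there is a flat $\beta(v)$ with $\beta\leqslant\alpha\wedge C(v)$ and $\beta\not\leqslant\bot$. By (\ref{flat}), $\beta$ defines a single element of $\ext\alpha$.

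By the Tarski--Vaught test, the elements definable without parameters in a model of $\Theta$ therefore form an elementary substructure $\MM$. It has the required size. Every admissible team on $X$ in $\MM$ is $\ext\beta_X$ for some flat $\beta$ with free variables in $X$.

\subsection{The truth lemma}

\begin{proposition}\label{truth}
If $X$ contains the free variables of $\alpha$ and $\chi$, then $\ext\alpha_X\models\chi$ in $\MM$ iff $\alpha\leqslant\chi$.
\end{proposition}

\begin{proof}
We use induction on $\chi$, for all $\alpha$ and $X$. The atomic cases are (\ref{flat}), and the case of $\wedge$ is immediate. Below, $\beta$ and $\beta'$ range over flat formulas with free variables in $X$, unless otherwise stated.

\emph{Case $\chi\vee\psi$.} Suppose $\alpha\not\leqslant\chi$ and $\alpha\not\leqslant\psi$. By (P), $\chi\vee\psi\leqslant\miss_\alpha$, and so $\alpha\not\leqslant\chi\vee\psi$. The converse is clear.

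\emph{Case $\chi\to\psi$.} We have $\alpha\leqslant\chi\to\psi$ iff $\alpha\wedge\chi\leqslant\psi$. By (D), this holds iff every $\beta$ with $\beta\leqslant\alpha$ and $\beta\leqslant\chi$ has $\beta\leqslant\psi$. By induction, this is the semantic clause.

\emph{Case $\chi\li\psi$.} We have $\alpha\leqslant\chi\li\psi$ iff $\chi\leqslant\alpha\li\psi$. By (D), this holds iff $\alpha\otimes\beta\leqslant\psi$ for every $\beta\leqslant\chi$. Since $\alpha\otimes\beta$ is flat and defines $\ext\alpha\cup\ext\beta$, this is the semantic clause.

\emph{Case $\chi\otimes\psi$.} By induction and downward closure, $\ext\alpha\models\chi\otimes\psi$ iff $\alpha\leqslant\beta\otimes\beta'$ for some $\beta\leqslant\chi$ and $\beta'\leqslant\psi$. If such a pair exists, then $\alpha\leqslant\chi\otimes\psi$.

If none exists, (P) gives $\beta'\leqslant\beta\li\miss_\alpha$ for all $\beta\leqslant\chi$ and $\beta'\leqslant\psi$. By (D), $\psi\leqslant\beta\li\miss_\alpha$, that is, $\beta\leqslant\psi\li\miss_\alpha$. By (D) again, $\chi\leqslant\psi\li\miss_\alpha$. So $\chi\otimes\psi\leqslant\miss_\alpha$, and hence $\alpha\not\leqslant\chi\otimes\psi$.

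\emph{Case $\forall v.\,\chi$.} The team $\ext\alpha[v\mapsto A]$ is defined by $\exists v.\,\alpha$. The quantifier rules give
\[
\alpha\leqslant\forall v.\,\chi\IFF\exists v.\,\alpha\leqslant\forall v.\,\chi\IFF\exists v.\,\alpha\leqslant\chi .
\]

\emph{Case $\exists v.\,\chi$.} Here let $\beta$ have free variables in $X\cup\{v\}$. By induction, $\ext\alpha\models\exists v.\,\chi$ iff $\alpha\leqslant\exists v.\,\beta$ for some $\beta\leqslant\chi$. If such a $\beta$ exists, then $\alpha\leqslant\exists v.\,\chi$.

If none exists, (P) gives $\exists v.\,\beta\leqslant\miss_\alpha$ for every $\beta\leqslant\chi$, and hence $\beta\leqslant\forall v.\,\miss_\alpha$. By (D), $\chi\leqslant\forall v.\,\miss_\alpha$. So $\exists v.\,\chi\leqslant\miss_\alpha$, and hence $\alpha\not\leqslant\exists v.\,\chi$.
\end{proof}

The team $\ext{R_0\vec x_0}$ now satisfies $\Gamma$ and not $\phi$. This proves Theorem~\ref{comp}.

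\subsection{Model theory}

\begin{theorem}\label{nice}
Over general models, entailment in BID is compact and has the downward L\"owenheim--Skolem property. For relational vocabularies it has interpolation: if $\phi\vdash\psi$, then $\phi\vdash\theta\vdash\psi$ for some $\theta$ whose relation symbols occur in both $\phi$ and $\psi$.
\end{theorem}

\begin{proof}
The first two claims are contained in Theorem~\ref{comp}. For the third, we adapt the translations of second-order logic in \cite{KV09,Yang,EK} to general models. Throughout, second-order quantifiers range over admissible relations.

Let $\vec x$ list the free variables of $\phi$. The semantic clauses express ``$S\models\phi$'' as a second-order sentence about the relation $S$. Quantify existentially over the symbols of $\phi$ that do not occur in $\psi$, and call the result $\Phi(S)$. This property is downwards closed in $S$. It follows from $S\models\phi$. It implies $S\models\psi$, since symbols can be reinterpreted by admissible relations as in Proposition~\ref{sound}. So it suffices to define $\Phi$ by a formula of BID with the same relation symbols.

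Let $\vec u$ be a nonempty list of fresh variables, at least as long as the arity of every relation variable. Write $\vec u_m$ for its first $m$ members. A \emph{code} is an admissible team with exactly one row for each value of $\vec u$, and with the following further columns:
\begin{itemize}
\item a constant column for each free individual variable;
\item for each free $m$-ary relation variable $Q$, two columns $y_Q,z_Q$ that depend only on $\vec u_m$. These represent the set of values of $\vec u_m$ for which $y_Q=z_Q$.
\end{itemize}
Every nonempty admissible relation can be represented in this way, even if $|A|=1$. A subteam of a code is proper iff it satisfies
\[
\gap:=\exists\vec w.\,(C(\vec w)\wedge\neg(\vec u=\vec w)).
\]
Translate second-order formulas as follows, leaving all other atoms unchanged:
\[
\begin{array}{l}
Q(\vec c)^*=(\vec u_m=\vec c\to y_Q=z_Q),\qquad(\Psi\wedge\Psi')^*=\Psi^*\wedge\Psi'^*,\\
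(\text{not }\Psi)^*=\Psi^*\to\gap,\qquad(\exists c\,\Psi)^*=\exists c.\,(C(c)\wedge\Psi^*),\\
(\exists Q\,\Psi)^*=\Psi[\vn/Q]^*\vee\exists y_Q.\,\exists z_Q.\,\big(D(\vec u_m,y_Q)\wedge D(\vec u_m,z_Q)\wedge\Psi^*\big).
\end{array}
\]
Here $\Psi[\vn/Q]$ replaces the atoms containing $Q$ by $\bot$. By induction, a code satisfies $\Psi^*$ iff $\Psi$ is true of the objects it represents. For negation, observe that $\Psi^*\to\gap$ fails exactly when the whole code satisfies $\Psi^*$.

With $m$ the length of $\vec x$, let $\theta$ be
\[
\Box\,\Phi(\vn)^*\ \wedge\ \forall\vec u.\,\exists y_S.\,\exists z_S.\,
\big(D(\vec u_m,y_S)\wedge D(\vec u_m,z_S)\wedge S(\vec x)^*\wedge\Phi(S)^*\big).
\]
The second conjunct contains no $\li$, so the empty team satisfies it. Thus the empty team satisfies $\theta$ iff $\Phi(\vn)$ holds. For nonempty $T$, locality shows that the second conjunct says that $\Phi(S)$ holds for some admissible $S\supseteq T$. By downward closure, $T\models\theta$ iff $\Phi(T)$. Theorem~\ref{comp} now gives the two derivations.
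\end{proof}

\section{Completeness for the Intended Semantics}

\subsection{Left and right formulas}

We use the abbreviations $\exists^1v.\,\phi:=\exists v.\,(C(v)\wedge\phi)$ and $\forall^1v.\,\phi:=\forall v.\,(C(v)\to\phi)$. In every general model, they say that $T[v\mapsto a]\models\phi$ for some, respectively every, $a\in A$.

Define classes $\LL_0\subseteq\LL$ and $\RR$ simultaneously. Each contains the flat formulas and the dependence atoms, including $C(v)$. Each is closed under $\wedge$, $\vee$, $\forall$, $\forall^1$ and the \emph{guards} $\phi\mapsto(\alpha\to\phi)$. In addition:
\begin{itemize}
\item $\LL_0$ is closed under $\otimes$, and contains $\rho\to\lambda$ and $\rho\li\lambda$ for $\rho\in\RR$ and $\lambda\in\LL_0$;
\item $\LL$ contains $\LL_0$ and is closed under $\otimes$ and $\exists$;
\item $\RR$ is closed under $\exists^1$, and contains $\lambda\to\rho$ and $\lambda\li\rho$ for $\lambda\in\LL$ and $\rho\in\RR$.
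\end{itemize}

\begin{theorem}\label{std}
If $\Gamma\subseteq\LL$ and $\phi\in\RR$, then $\Gamma$ entails $\phi$ in the intended semantics iff $\Gamma\vdash\phi$.
\end{theorem}

The class $\LL$ contains all of dependence logic, and $\RR$ contains all of first-order logic. So the theorem covers the entailments axiomatized in \cite{KV13}. It also covers premises such as
\[
D(x,y)\to\big(D(y,z)\otimes D(z,x)\big),
\]
whose semantic clause has the form ``for every subteam there is a splitting''. The next result explains why such premises are harmless. For dependence logic without $\exists$, compare \cite{Coh}.

\begin{proposition}\label{fin}
If $\lambda\in\LL_0$ and $T\not\mods\lambda$, then $F\not\mods\lambda$ for some finite $F\subseteq T$.
\end{proposition}

\begin{proof}
We use induction on $\lambda$. Flat formulas, dependence atoms and $\wedge$ are clear. For $\vee$, take the union of two finite witnesses. For $\forall$, every finite subset of $T[v\mapsto A]$ lies in $F[v\mapsto A]$ for some finite $F\subseteq T$.

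Suppose $U\subseteq T$ satisfies $\rho$ and not $\lambda$. Some finite $F\subseteq U$ fails $\lambda$, and it still satisfies $\rho$. So $F$ fails $\rho\to\lambda$. This also covers guards and $\forall^1$.

Suppose $U$ satisfies $\rho$, and $T\cup U$ fails $\lambda$. Then $F\cup U$ fails $\lambda$ for some finite $F\subseteq T$. So $F$ fails $\rho\li\lambda$.

Finally, suppose that every finite $F\subseteq T$ satisfies $\lambda\otimes\lambda'$. For each such $F$, consider the sets $U\subseteq T$ with $F\cap U\mods\lambda$ and $F\setminus U\mods\lambda'$. They form a nonempty closed subset of $2^T$. By downward closure, these closed sets have the finite intersection property. Let $U$ belong to all of them. By induction, $U\mods\lambda$ and $T\setminus U\mods\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{std}]
Soundness is Proposition~\ref{sound}. For completeness, fix a general model. We compare its satisfaction relation $\models$ with the intended relation $\mods$ on the same structure. We claim that, for admissible $T$,
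\[
T\models\lambda\ \Rightarrow\ T\mods\lambda\quad(\lambda\in\LL),
\qquad\qquad
T\mods\rho\ \Rightarrow\ T\models\rho\quad(\rho\in\RR).
\]
Given this, the countermodel from Theorem~\ref{comp} is also a countermodel in the intended semantics.

We prove the two implications by simultaneous induction. The two relations agree on flat formulas and dependence atoms. The operations $\wedge,\vee,\forall,\forall^1,\exists^1$ and the guards refer only to admissible teams determined by $T$ and a parameter, so these cases are immediate. For $\otimes$ and $\exists$ in $\LL$, an admissible witness is also a witness for $\mods$. For $\to$ and $\li$ in $\RR$, a condition on all teams applies in particular to admissible ones.

Two cases remain, with $\rho\in\RR$ and $\lambda\in\LL_0$.

Suppose $T\models\rho\to\lambda$, and let $U\subseteq T$ be an arbitrary team with $U\mods\rho$. Each finite $F\subseteq U$ is admissible, and $F\mods\rho$. By induction $F\models\rho$. So $F\models\lambda$, and by induction $F\mods\lambda$. Proposition~\ref{fin} gives $U\mods\lambda$.

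Suppose $T\models\rho\li\lambda$ and $U\mods\rho$. The same argument gives $T\cup F\mods\lambda$ for each finite $F\subseteq U$. Proposition~\ref{fin} gives $T\cup U\mods\lambda$.
\end{proof}

\subsection{The exact boundary}

Take as \emph{basic} the flat formulas, the dependence atoms, $\wedge$, $\vee$, $\forall$ and the guards. The four remaining operators, $\to,\li,\otimes,\exists$, are those whose clauses quantify over teams.

An occurrence of one of these operators in a sequent is on the \emph{left} if it lies in the premise inside an even number of antecedents, or in the conclusion inside an odd number. Antecedents of both $\to$ and $\li$ are counted. Otherwise it is on the \emph{right}.

A \emph{profile} $P$ specifies, for each of the four operators, the sides on which it may occur. Let $F_P$ be the set of sequents, in arbitrary finite vocabularies, that can be built from the basic operations together with those that $P$ allows.

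\begin{theorem}\label{dich}
For every profile $P$, the following are equivalent.
\begin{enumerate}
\item The sequents of $F_P$ that are valid in the intended semantics form a recursively enumerable set.
\item Every sequent of $F_P$ that is valid in the intended semantics is derivable.
\item $P$ is contained in one of the following two profiles:
\begin{itemize}
\item[(a)] $\otimes$ and $\exists$ on the left, with $\to$ and $\li$ on the right;
\item[(b)] $\otimes$ on the left, with $\to$ and $\li$ on both sides.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 3. A simultaneous induction puts the conclusion of a sequent of $F_P$ in $\RR$, and its premise in $\LL$ in case (a) and in $\LL_0$ in case (b). So 2 follows from Theorem~\ref{std}. By soundness, 2 implies 1.

Suppose that 3 fails. Then $P$ allows $\otimes$ or $\exists$ on the right, or it allows $\exists$ on the left together with an implication on the left. By Trakhtenbrot's theorem \cite{Tra}, the relational first-order sentences $\alpha$ with no finite model are not recursively enumerable. This remains true if one-element models are disregarded. In each case we reduce one of these problems to validity in $F_P$.

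\emph{$\otimes$ on the right.} Let $\alpha'$ be a flat sentence saying the following:
\begin{itemize}
\item $<$ is a linear order with endpoints;
\item $f$ maps each element other than the last to its immediate successor, and maps the last element to the first;
\item $\alpha$ holds when relativized to a new nonempty predicate.
\end{itemize}
Then $f$ is injective, and it has a cycle only if the model is finite. Put
\[
\iota:=\forall z.\,\big((z=x\otimes z=f(x))\to D(z,x)\big).
\]
This uses only basic operations. It says that $x$ does not take two distinct values $a$ and $f(a)$. So $\forall x.\,(\iota\otimes\iota)$ fails exactly when $f$ has an odd cycle of length at least three. Every finite model of $\alpha$ can be padded to such a size. Thus $\alpha'\vdash\forall x.\,(\iota\otimes\iota)$ is valid iff $\alpha$ has no finite model.

\emph{$\exists$ on the right.} The sentence $\exists^1w.\,\forall x.\,\exists y.\,(D(y,x)\wedge\neg(y=w))$ says that there is an injection which is not onto. So $\alpha$ entails it iff $\alpha$ has no finite model.

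\emph{$\exists$ and $\to$ on the left.} Put
\[
\eta:=C(w)\wedge D(y,x)\wedge\neg(y=w),\qquad\mu:=\exists^1c.\,\neg(x=c).
\]
A team satisfies $\mu$ iff $x$ omits some value. So the universe is finite iff every team satisfying $\eta$ satisfies $\mu$. (Finiteness is expressed by this idea in \cite{KC}.) Thus
\[
\alpha\wedge\forall w.\,\forall x.\,\forall y.\,(\eta\to\mu)\vdash\bot
\]
is valid iff $\alpha$ has no finite model.

\emph{$\exists$ and $\li$ on the left.} Consider
\[
\alpha\wedge\neg(u=v)\wedge\big(\eta\li(u=v\to\mu)\big)\vdash\bot .
\]
If $T\mods\neg(u=v)$, the guard $u=v$ discards all of $T$. So the last conjunct says that, for every $U\mods\eta$, the part of $U$ where $u=v$ satisfies $\mu$. This holds iff the universe is finite. The sequent is therefore valid iff $\alpha$ has no finite model with at least two elements.
\end{proof}

\section{What Are the Propositional Laws of Teams?}

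One might hope that general models are needed only because of the quantifiers. We now show that this is not so.

A \emph{scheme} is built from propositional variables and $\bot$ by the connectives of BID. A \emph{valuation} on a set $S$ assigns to each variable a nonempty downwards closed family of subsets of $S$. It extends to schemes by the clauses of Section~2, with all subsets of $S$ as teams. A scheme is a \emph{law} if $S$ satisfies it, for every $S$ and every valuation.

The laws that use only $\bot,\wedge,\vee,\to$ form Skvortsov's logic, which is recursively axiomatizable \cite{Skv}. It has recently been proved undecidable \cite{AK}, as have its finite counterpart, Medvedev's logic \cite{AK,Paw}, and BI itself \cite{GJKR}. Adding $\otimes$ has a much stronger effect.

\begin{theorem}\label{laws}
The set of laws is many-one equivalent to the set of valid sentences of full second-order logic. This remains true for schemes without $\li$.
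\end{theorem}

For the upper bound, a second-order sentence can say that one sort is the power set of another, and valuations are then unary predicates. The lower bound takes two steps.

\subsection{One variable for each sort}

Consider structures with a unary predicate $N$ and a binary relation $\varepsilon$. Call such a structure \emph{rich} if every subset of $N$ has the form $\{a\in N\mid a\,\varepsilon\,c\}$ for some element $c$.

From a second-order sentence $\Phi$ one can compute a relational first-order sentence $\chi$ that has a rich model iff $\Phi$ is satisfiable. This is Hintikka's reduction \cite{Hin}: $N$ contains copies of the required powers of a domain, and relation quantifiers range over the coded subsets of $N$.

By naming subformulas, we may take $\chi$ to be a conjunction of sentences $\forall\vec v.\,\delta$ and $\forall\vec v.\,\exists v_j.\,\delta$, with $\delta$ quantifier-free. We may also assume that each atom has at least one variable and repeats none. Choose $k$ at least three times the largest arity, and large enough that all the variables are among $v_1,\dots,v_k$.

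We now use a device from the theory of cylindric algebras \cite{Joh}. Give each $v_i$ its own nonempty sort $X_i$. Regard each atom in distinct variables, \emph{including each equation $v_i=v_j$}, as a separate relation between the sorts of its variables. Let $\chi'$ be the conjunction of $\chi$ with the universal closures of
\[
\exists v_j.\,v_i=v_j,\qquad v_i=v_j\to v_j=v_i,\qquad(v_i=v_j\wedge\xi)\to\xi[v_j/v_i].
\]
Here $i\neq j$, and $\xi$ is any atom that contains $v_i$ but not $v_j$.

Call a $k$-sorted structure \emph{rich} if it has the following property. Let $Z_1\subseteq X_1$ and $Z_2\subseteq X_2$ consist of elements satisfying $N$, and suppose that no pair in $Z_1\times Z_2$ satisfies $v_1=v_2$. Then there is $c\in X_3$ with $a\,\varepsilon\,c$ for every $a\in Z_1$ and for no $a\in Z_2$.

\begin{proposition}\label{sorts}
$\chi$ has a rich model iff $\chi'$ has a rich $k$-sorted model.
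\end{proposition}

\begin{proof}
From left to right, take $k$ copies of the model.

Conversely, take the sorts to be disjoint, and join two elements when they satisfy the relevant equation. This relation is symmetric, and it is transitive on triples from three different sorts. Each connected component meets every sort.

We claim that connected elements of different sorts are joined. By transitivity, a shortest path between them alternates between two sorts. Suppose it begins $a_0,a_1,a_2,a_3$. Choose $b$ of a third sort joined to $a_0$. Transitivity joins $b$ to $a_1$, $a_2$ and $a_3$ in turn, and then joins $a_0$ to $a_3$. This shortens the path. So the path has length one.

Take the components as the elements of a new structure. The truth of an atom depends only on the components of its arguments. Indeed, the substitution axioms let us pass from one tuple of representatives to another by way of unused sorts, one entry at a time. Equations now express identity, and each sort maps onto the new universe. So the new structure satisfies $\chi$.

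To code a subset $Z$ of $N$, apply richness to the representatives of $Z$ in $X_1$ and those of $N\setminus Z$ in $X_2$.
\end{proof}

\subsection{The scheme}

Take propositional variables $s_i$ and $q_i$ for $i\leqslant k$, and $p_\xi$ for each atom $\xi$. Given a valuation on $S$, let $X_i=\{a\in S\mid\{a\}\models s_i\}$, and put $e_i:=\neg s_i$. Then
\[
T\models e_i\IFF T\cap X_i=\vn,\qquad\quad T\models\neg\neg s_i\IFF T\subseteq X_i .
\]
Assume that the $X_i$ are disjoint. For $I\subseteq\{1,\dots,k\}$, an \emph{$I$-tuple} is a set consisting of one element from each $X_i$ with $i\in I$. By downward closure, a team $T$ satisfies $\phi\to\bigvee_{i\in I}e_i$ iff no $I$-tuple inside $T$ satisfies $\phi$.

Let $\xi$ be an atom whose variables have index set $I$. Declare $\xi$ true of an $I$-tuple if that tuple satisfies $p_\xi$. This defines a $k$-sorted structure. Put
\[
\no(\xi):=p_\xi\to\bigvee_{i\in I}e_i,\qquad\all(\xi):=\no(\xi)\to\bigvee_{i\in I}e_i .
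\]
These say that $\xi$ is true of no $I$-tuple, respectively every $I$-tuple, inside the team.

Given a quantifier-free $\delta$, put it in negation normal form. Replace its positive literals by $\all(\xi)$ and its negative literals by $\no(\xi)$, and call the result $\hat\delta$. A full $k$-tuple satisfies $\hat\delta$ iff $\delta$ is true of it. So
\[
\mathsf{No}(\delta):=\hat\delta\to\bigvee_{i\leqslant k}e_i
\]
says that $\delta$ is true of no full tuple inside the team.

Let $H$ be the conjunction of the following schemes:
\begin{enumerate}
\item $\neg(s_i\wedge s_j)$, for $i\neq j$;
\item $\mathsf{No}(\text{not }\delta)$, for each conjunct $\forall\vec v.\,\delta$ of $\chi'$;
\item $\mathsf{No}(\delta)\to\big(q_j\vee\bigvee_{i\neq j}e_i\big)$, for each conjunct $\forall\vec v.\,\exists v_j.\,\delta$ of $\chi'$;
\item the scheme
\[
\begin{aligned}
&\no(v_1=v_2)\wedge\all(Nv_1)\wedge\all(Nv_2)\\
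&\qquad\to\ \big(\all(v_1\,\varepsilon\,v_3)\wedge\no(v_2\,\varepsilon\,v_3)\big)\otimes(q_3\wedge\neg\neg s_3).
\end{aligned}
\]
\end{enumerate}
Let $K:=\bigvee_{i\leqslant k}\big(e_i\vee(\neg\neg s_i\to q_i)\big)$.

\begin{proposition}\label{red}
$H\to K$ is a law iff $\chi'$ has no rich $k$-sorted model.
\end{proposition}

\begin{proof}
Suppose that $H\to K$ is not a law. Restricting to a subteam, we may assume that $S$ satisfies $H$ and not $K$. By item 1 the $X_i$ are disjoint. Since $K$ fails, each $X_i$ is nonempty, and no team containing $X_i$ satisfies $q_i$. Item 2 gives the universal conjuncts of $\chi'$.

Suppose that a tuple $t$ from the sorts other than $X_j$ has no witness for $\exists v_j.\,\delta$. Then $t\cup X_j$ satisfies $\mathsf{No}(\delta)$, but it satisfies no disjunct of the consequent of item 3. This is impossible, so $\chi'$ holds.

Now let $Z_1,Z_2$ be as in the definition of richness. The team $Z_1\cup Z_2\cup X_3$ satisfies the antecedent of item 4. So it splits as $U\cup V$, where $V\subseteq X_3$ satisfies $q_3$. Hence there is some $c\in X_3\setminus V$. Then $U$ contains $Z_1\cup Z_2\cup\{c\}$, and the first factor says that $c$ is the required element.

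Conversely, take a rich $k$-sorted model, and let $S$ be the disjoint union of its sorts. Define a valuation by
\[
\begin{array}{lcl}
T\models s_i&\equiv&T\subseteq X_i,\\
T\models q_i&\equiv&X_i\not\subseteq T,\\
T\models p_\xi&\equiv&\xi\text{ is true of every tuple of its sorts inside }T.
\end{array}
\]
Then $K$ fails, and items 1 and 2 hold.

For item 3, suppose that $T$ satisfies $\mathsf{No}(\delta)$ and meets every sort other than $X_j$. Choose a tuple from these sorts inside $T$. It has a witness in $X_j$, and this witness lies outside $T$. So $T\models q_j$.

For item 4, let $T$ satisfy the antecedent, and choose $c$ for $T\cap X_1$ and $T\cap X_2$ by richness. Split $T$ into $V=(T\cap X_3)\setminus\{c\}$ and $U=T\setminus V$. These satisfy the second and first factors respectively.
\end{proof}

By Propositions~\ref{sorts} and~\ref{red}, $H\to K$ is a law iff the negation of $\Phi$ is valid. This proves Theorem~\ref{laws}. In particular, there is a purely propositional scheme that is a law of team semantics iff the Continuum Hypothesis holds.

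\section{Further Directions}

\subsection{The density rule}
The proof of Theorem~\ref{nice} represents relations by columns of a team. This suggests replacing the fresh relation symbol in (Den) by fresh individual variables. Is there a short and natural list of axioms that makes (Den) redundant?

\subsection{Proof search}
Our calculus is presented by adjunctions, and it uses transitivity essentially. A cut-free version, at least for the two maximal fragments of Theorem~\ref{dich}, would be the next step towards automation.

\subsection{Finer fragments}
Theorem~\ref{dich} classifies fragments only by the sides on which operators occur, and it always includes the basic operations. Restrictions on vocabulary or on nesting may give further axiomatizable fragments. Is there a natural one on which the calculus of Section~3 is incomplete?

\end{document}
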